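\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\s}{\sigma}
\newcommand{\bs}{\bar\sigma}
\newcommand{\vt}{\vartheta}
\newcommand{\dd}{\mathrm d}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\fK}{\mathfrak K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\lin}{span}

\title[Time reversal of the ancestral line]{Time reversal of the ancestral line\\ under selection and mutation}
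\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the type process on the ancestral line of a stationary Moran population with selection and mutation is reversible in time. For every population size, and in the diffusion limit, this happens if and only if mutation is reversible, fitness takes two values, and mutation is lumpable over the two fitness classes. In particular, the ancestral line of the classical two-type model is always reversible. This symmetry expresses the ancestral type distribution as a weighted sum of squares of present-day sampling expectations. The proofs use a many-to-one formula, a hidden birth-death chain, and operator identities that do not survive reversal.

As applications, we explain the relation between the killed and the pruned lookdown ancestral selection graphs, and show that the molecular clock of a two-type model is never underdispersed. We also compute, for weak selection, the excess of deleterious over beneficial substitutions in the house-of-cards model.
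\end{abstract}
\maketitle

\noindent\emph{keywords:} Moran model; Wright--Fisher diffusion; common ancestor process; time reversal; birth-death processes; ancestral selection graph.

\tableofcontents

\section{Introduction and main result}\label{S1}

In a finite population without recombination, exactly one of the individuals alive at a given time has descendants at all later times. These individuals form the \emph{ancestral line}. The mutations on it are the \emph{substitutions}, that is, the changes that accumulate between species. Phylogenetic models usually assume that the substitution process is reversible in time. If mutation is reversible, this can be justified in two extreme cases. When mutations are so rare that the population is nearly always monomorphic, the substitutions form a reversible Markov chain \cite{HB,SH,MHM}. When the population is infinite, the type on the ancestral line is a Doob transform of the mutation process and is again reversible \cite{HRWB,GB}. In the second case, the symmetry also links past and present: the ancestral type distribution is proportional to
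\begin{equation}\label{det}
 p_i^2/\nu_i,
\end{equation}
where $p$ is the present type distribution and $\nu$ is the stationary law of the mutation process.

Between these extremes, the type on the ancestral line is in general not Markov. For two types, it has been studied via the ancestral selection graph (ASG) \cite{KN,F02}, via diffusion theory \cite{T07,KHB}, and via the pruned lookdown ASG \cite{LKBW,C17,BCD}. This work produced an unexpected identity between the ancestral type distribution and the present one, recalled in \eqref{ident} below. Baake, Cordero, Di Gaspero and Wakolbinger \cite{BCDW} set out to understand it and proved it for a general class of birth-death processes with killing and with catastrophes. Their result leaves open which property of the population lies behind the identity, and whether this property persists with more than two types.

We show that the property is time-reversibility of the entire ancestral line, and we find all mutation schemes and fitness functions for which it holds.

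\smallskip
Let $S$ be a finite set of types, and let $Q=(q_{ij})$ be an irreducible generator on $S$ with stationary law $\nu$. Let $f\colon S\to(0,\infty)$ be \emph{non-constant}. In the \emph{Moran model} of size $N\ge2$, every individual mutates according to $Q$, and an individual of type $i$ replaces any given other individual by its own offspring at rate $f_i$. We consider the stationary version and denote by $I_t$ the type on the ancestral line at time $t\in\R$. We call $I$ \emph{reversible} if $(I_t)$ and $(I_{-t})$ have the same finite-dimensional distributions.

The case $N=\infty$ stands for the \emph{diffusion limit}. Here $f=1+\s/N$ with a fixed non-constant $\s\colon S\to\R$, the matrix $Q$ is fixed, and $N\to\infty$. The process $I$ then converges in law, see Lemma~\ref{lem:limit}. By \emph{fitness} we mean $f$ if $N<\infty$ and $\s$ if $N=\infty$.

\begin{definition}\label{def:two}
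The model is a \emph{two-class model} if fitness takes exactly two values and if, within each of the two fitness classes, all types have the same total rate of mutation into the other class. We then denote the two values by $f_\pm$ (or $\s_\pm$) and the sum of the two rates by $\vt$.
\end{definition}

Every model with two types is a two-class model with reversible $Q$. So is every model with two fitness values and parent-independent mutation.

Put $M=N-1$ and $w=1/f$. Seen from a focal individual, the population is a pair $(i,\eta)$, where $i$ is the focal type and $\eta\in S^M$ lists the other types. Let $\pi_i(\eta)$ be the stationary probability of $(i,\eta)$, and write $\langle\pi_i,g\rangle$ for the integral of $g$ against $\pi_i$. Define the \emph{reproductive value}
\[
 v_i(\eta)=N\,\P_{i,\eta}(\text{the focal individual is on the ancestral line}).
\]
Thus $\pi$ describes the present, whereas $v$ describes ancestry. For a two-class model and $0\le n\le M$, set $\kappa=\vt\sum_j\nu_jw_j$ and
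\begin{equation}\label{defs}
 e_n(\eta)=\binom Mn^{-1}\sum_{|A|=n}\ \prod_{b\in A}w_{\eta_b},\qquad
 \rho_n=(f_+f_-)^n\prod_{m=1}^n\frac{N-m}{N-m+\kappa},\qquad
 \psi_i(n)=\frac{\langle\pi_i,e_n\rangle}{\nu_i},
\end{equation}
where $A$ runs over subsets of $\{1,\dots,M\}$. Note that $\psi_i(n)$ is an expectation over a sample of size $n+1$ from the present population.

For $N=\infty$, the configuration $\eta$ is replaced by the vector $x$ of type frequencies. Then $\pi_i(\dd x)=x_i\pi(\dd x)$, with $\pi$ the stationary law of the Wright--Fisher diffusion. We write $\bs(x)=\sum_jx_j\s_j$ and, for $z\in[0,1]$,
\begin{equation}\label{defsinf}
 e_z=\mathrm e^{-z\bs},\qquad \rho_z=(1-z)^{\vt}\mathrm e^{z(\s_++\s_-)},\qquad
 \psi_i(z)=\frac{\langle\pi_i,e_z\rangle}{\nu_i}.
\end{equation}

\subsection{Main result}

\begin{theorem}\label{thm}
Let $N\in\{2,3,\dots\}\cup\{\infty\}$.
\begin{itemize}
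\item[\bf A.] In a two-class model with reversible $Q$, the process $I$ is reversible. Moreover,
\begin{equation}\label{square}
 v_i=\frac1C\sum_{n=0}^{M}\rho_n\,\psi_i(n)\,e_n
 \qquad\text{and}\qquad
 \P(I_0=i)=\frac{\nu_i}{C}\sum_{n=0}^{M}\rho_n\,\psi_i(n)^2,
\end{equation}
where $C$ is the constant that normalises the second expression. For $N=\infty$, the sums are to be read as integrals over $z\in[0,1]$.
\item[\bf B.] Conversely, if $I$ is reversible, then $Q$ is reversible and the model is a two-class model.
\end{itemize}
\end{theorem}

The term $n=0$ in the second sum of \eqref{square} is the infinite-population expression \eqref{det}. Part~B has no exceptional parameter values: a third fitness value always gives the ancestral line an arrow of time. Section~\ref{sec:via} extends the theorem to viability selection for finite $N\ge3$.

The closest earlier work on the reversal of the ancestral line is by Lin and Lu \cite{LL}, who consider viability selection (the Fleming--Viot particle system) with reversible $Q$. They compare the stationary fluxes of substitutions $i\to j$ and $j\to i$. They show that these agree if $N=2$ or if the edge is a bridge of the mutation graph, and that they can differ on a triangle for every $N\ge3$. Since $I$ is not Markov, balance of fluxes does not decide reversibility. It is automatic for two types, where Part~A is a statement about the joint law of all sojourn times. It is also automatic for three types on a path, where Part~B shows that distinct fitnesses make $I$ irreversible.

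Reversibility of the type \emph{frequencies} is a different question, treated in \cite{LSY,BdA}. In the diffusion limit with parent-independent mutation, for instance, the frequencies are reversible for any number of fitness values.

\subsection{Outline of the paper}
Section~\ref{sec:law} writes the law of $I$ as a product of semigroups, one for each sojourn, with generators $T_i$, $i\in S$. In Section~\ref{sec:A}, we show that in a two-class model the $T_i$ act on the $e_n$ as birth-death matrices that differ only on the diagonal. A single measure then symmetrises all of them, which gives Part~A. Section~\ref{sec:words} turns reversibility into an algebraic constraint: every relation between the $T_i$ must remain valid, as far as $I$ can detect, when read backwards. In Section~\ref{sec:B}, we find relations that violate this and obtain Part~B. Section~\ref{sec:app} contains the applications. The passage to the diffusion limit is justified in the appendix.

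\section{The law of the ancestral line}\label{sec:law}

Let $N<\infty$, and let $\cH$ be the space of symmetric functions on $S^M$. Denote by $G$ the generator of mutation and reproduction among the $M$ non-focal individuals, and by $\eta^{b\to i}$ the configuration $\eta$ with its $b$th entry changed to $i$. For $g\in\cH$, and for families $(g_i)\in\cH^S$, define
\begin{equation}\label{T}
\begin{aligned}
 T_ig(\eta)&=Gg(\eta)+\sum_{b=1}^M\big(2f_i\,g(\eta^{b\to i})-(f_i+f_{\eta_b})\,g(\eta)\big),\\
 (Lg)_i&=T_ig_i+\sum_{j\in S}q_{ij}g_j .
\end{aligned}
\end{equation}
A \emph{history} $h=(i_0,t_0;\dots;i_k,t_k)$ is a path that visits $i_0,\dots,i_k$ with sojourn times $t_0,\dots,t_k$, where $i_{l-1}\ne i_l$. Put
\[
 \chi(h)=\prod_{l=1}^kq_{i_{l-1}i_l}\prod_{l=0}^k\exp(q_{i_li_l}t_l).
\]
The following is a many-to-one formula; see \cite{Ban} for such formulas in general interacting populations.

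\begin{lemma}\label{lem:law}
With respect to Lebesgue measure on the jump times, the law of $(I_u)_{0\le u\le t}$ has the density
\begin{equation}\label{density}
 \chi(h)\,\big\langle\pi_{i_0},\,\mathrm e^{t_0T_{i_0}}\cdots\mathrm e^{t_kT_{i_k}}v_{i_k}\big\rangle,\qquad t_0+\dots+t_k=t .
\end{equation}
Furthermore, $\sum_i\langle\pi_i,(Lg)_i\rangle=0$ for all $g\in\cH^S$, and the kernel of $L$ is spanned by $v$.
\end{lemma}

\begin{proof}
Start from $(i,\eta)$. Evaluate $g$ at the population as seen from each descendant at time $t$ of the focal individual, sum over these descendants, and take the expectation. By the Markov property, this defines a semigroup on $\cH^S$. The focal individual replaces $b$ at rate $f_i$, after which there are two descendants, both of which see $\eta^{b\to i}$. It is replaced by $b$ at rate $f_{\eta_b}$, after which there is none. The remaining events are its own mutations and those described by $G$. So the generator is $L$.

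In the same way, a mutation-free stretch of a lineage of type $i$ contributes $\mathrm e^{t(T_i+q_{ii})}$, and a mutation $i\to j$ on the lineage contributes the factor $q_{ij}$. A lineage on $[0,t]$ is part of the ancestral line if and only if its endpoint is. Given the past, this has probability $v/N$. Summing over the $N$ individuals at time $0$ gives \eqref{density}.

The descendants of these $N$ individuals partition the stationary population at time $t$, so $\pi$ is a left null vector of $L$. The focal individual is on the ancestral line if and only if exactly one of its descendants at time $t$ is, so $Lv=0$. As a matrix indexed by the focal type and the type counts of the others, $L$ is irreducible with non-negative off-diagonal entries. Since $\pi$ is positive, the kernel is one-dimensional by the Perron--Frobenius theorem.
\end{proof}

In particular, $\P(I_0=i)=\langle\pi_i,v_i\rangle$, and the flux of substitutions $i\to j$ is
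\begin{equation}\label{flux}
 \Phi_{ij}=q_{ij}\langle\pi_i,v_j\rangle .
\end{equation}

For $N=\infty$, we fix a type $o$ and use the frequencies $x_j$, $j\ne o$, as coordinates. Taylor expansion of \eqref{T} gives the limit
\begin{equation}\label{Tinf}
 T_i=\sum_{j,k\ne o}x_j(\delta_{jk}-x_k)\partial_j\partial_k
 +\sum_{j\ne o}\big((xQ)_j+x_j(\s_j-\bs)+2(\delta_{ij}-x_j)\big)\partial_j+\s_i-\bs .
\end{equation}
These operators are unchanged if a constant is added to $\s$. By Lemma~\ref{lem:limit}, formula \eqref{density} remains valid, and the $v_i$ extend to entire functions.

\section{Proof of Theorem~\ref{thm} A}\label{sec:A}

Let $N<\infty$. For $g_1,\dots,g_M\in\R^S$, write $[g_1]\cdots[g_M]$ for the average of $\eta\mapsto\prod_bg_b(\eta_b)$ over all permutations of $\eta$. This identifies $\cH$ with the homogeneous polynomials of degree $M$ in the symbols $[g]$, where $g$ runs through a basis of $\R^S$. Products inside a bracket are pointwise. In this notation, $e_n=[w]^n[1]^{M-n}$. Functions of this kind are familiar from the self-duality of the biased voter model \cite{SL} and of the Wright--Fisher diffusion with selection \cite{AS}.

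\begin{lemma}\label{lem:Te}
In any model, $T_i+Mf_i$ acts on $[g_1]\cdots[g_M]$ as the sum of the replacements
\begin{equation}\label{rules}
 [g][h]\mapsto2[fgh][1]\qquad\text{and}\qquad [g]\mapsto[Qg-Mfg]+2f_i\,g(i)\,[1],
\end{equation}
taken over all unordered pairs of factors and over all single factors, respectively. In particular,
\begin{equation}\label{Te}
\begin{aligned}
 T_ie_n={}&n(N-n)\,e_{n-1}+(M-2n)f_i\,e_n\\
 &-(n+1)(M-n)\,[f][w]^n[1]^{M-n-1}+n\,[Qw][w]^{n-1}[1]^{M-n}.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Reproduction of the individual that carries $g$ onto the one that carries $h$ contributes $[fgh][1]-[fg][h]$ to $G$. Every factor is the parent in $M-1$ ordered pairs, and it acquires one further term $-[fg]$ from the summand $-f_{\eta_b}$ in \eqref{T}. This gives \eqref{rules}. Now apply \eqref{rules} to $e_n$ and use $fw=1$. The coefficient of $e_{n-1}$ is $n(n-1)+2n(M-n)-Mn+2n$, and that of the term containing $[f]$ is $(M-n)(M-n-1)-M(M-n)$. The other two terms are immediate.
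\end{proof}

Assume from now on that we have a two-class model with reversible $Q$. Then
\[
 f=f_++f_--f_+f_-\,w\qquad\text{and}\qquad Qw=\kappa-\vt w .
\]
Hence \eqref{Te} becomes $T_ie_n=\sum_mJ_i(n,m)e_m$, where $J_i$ is the tridiagonal matrix with
\begin{equation}\label{J}
\begin{gathered}
 J_i(n,n+1)=(n+1)(M-n)f_+f_-,\qquad J_i(n,n-1)=n(N-n+\kappa),\\
 J_i(n,n)=(M-2n)f_i-(n+1)(M-n)(f_++f_-)-\vt n .
\end{gathered}
\end{equation}
The type $i$ appears only on the diagonal, and
\begin{equation}\label{db}
 \rho_nJ_i(n,m)=\rho_mJ_i(m,n)\qquad\text{for all }i,n,m.
\end{equation}

\begin{proposition}\label{prop:lift}
The process $I$ is distributed as the first coordinate of the stationary Markov chain on $S\times\{0,\dots,M\}$ that jumps from $(i,n)$ to
\[
 (j,n)\text{ at rate }q_{ij}\frac{\psi_j(n)}{\psi_i(n)},\qquad
 (i,n\pm1)\text{ at rate }J_i(n,n\pm1)\frac{\psi_i(n\pm1)}{\psi_i(n)} .
\]
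This chain is reversible with respect to $\nu_i\rho_n\psi_i(n)^2/C$, and \eqref{square} holds.
\end{proposition}

\begin{proof}
Apply the stationarity relation of Lemma~\ref{lem:law} to the family with $g_i=e_n$ and $g_j=0$ for $j\ne i$. This gives $\nu_iJ_i\psi_i+\sum_j\nu_jq_{ji}\psi_j=0$. Since $Q$ is reversible,
\begin{equation}\label{null}
 J_i\psi_i+\sum_jq_{ij}\psi_j=0 .
\end{equation}
For a vector $u$, set $Bu=\sum_n\rho_nu(n)e_n$. By \eqref{db} and the definition of $\psi$,
\begin{equation}\label{inter}
 T_iB=BJ_i,\qquad \langle\pi_i,Bu\rangle=\nu_i\sum_n\rho_n\psi_i(n)u(n).
\end{equation}
So $(B\psi_i)_{i\in S}$ lies in the kernel of $L$ and is a multiple of $v$. Together with $\sum_i\langle\pi_i,v_i\rangle=1$, this proves \eqref{square}. By \eqref{inter}, the density \eqref{density} now equals
\[
 \frac{\nu_{i_0}\chi(h)}{C}\sum_n\rho_n\,\psi_{i_0}(n)\,\big(\mathrm e^{t_0J_{i_0}}\cdots\mathrm e^{t_kJ_{i_k}}\psi_{i_k}\big)(n).
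\]
By \eqref{null}, the chain in the statement is the Doob transform by $\psi$ of the matrix $u\mapsto(J_iu_i+\sum_jq_{ij}u_j)_i$. It satisfies detailed balance by \eqref{db} and the reversibility of $Q$. The last display is the density of its first coordinate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm} A]
For $N<\infty$, the assertions are contained in Proposition~\ref{prop:lift}. Reversibility passes to the limit $N\to\infty$ by Lemma~\ref{lem:limit}. For $f=1+\s/N$, we have $\kappa\to\vt$, and $\rho_n$ and $e_n$ are bounded uniformly in $n$ and $N$. If $n/N\to z<1$, then $\rho_n\to\rho_z$. Also $e_n\to e_z$ uniformly in the configuration, because $\sum_{b\in A}\log w_{\eta_b}$ has variance $O(1/N)$ when $A$ is a uniform subset of size $n$. After division by $N$, the sums in \eqref{square} therefore converge to the corresponding integrals.
\end{proof}

\section{Reading operator relations backwards}\label{sec:words}

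In this section, $2\le N\le\infty$, and we assume that $I$ is reversible. Fix $o\in S$ with $\P(I_0=o)>0$. Let $\fA$ be the unital algebra generated by the $T_i$. It acts on $\cH$ if $N<\infty$ and on entire functions if $N=\infty$. Put
\[
 \varphi(A)=\langle\pi_o,Av_o\rangle,\qquad
 \fJ=\{A\in\fA:\ \varphi(A'AA'')=0\text{ for all }A',A''\in\fA\}.
\]
Then $\varphi(1)>0$, and $\fJ$ is a two-sided ideal.

\begin{lemma}\label{lem:words}
The generator $Q$ is reversible, and $\varphi(T_{j_1}\cdots T_{j_m})=\varphi(T_{j_m}\cdots T_{j_1})$ for all $j_1,\dots,j_m\in S$.
\end{lemma}

\begin{proof}
The density \eqref{density} is continuous in $(t_0,\dots,t_k)\in[0,\infty)^{k+1}$. It therefore takes the same value at a history and at its reversal, even if some sojourn times vanish. Take $i_0=i_k=o$ and all $t_l=0$. Then the product of the mutation rates along any closed path through $o$ is the same in both directions. So $Q$ is reversible by Kolmogorov's criterion.

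Next choose a closed path through $o$ in the mutation graph that visits $j_1,\dots,j_m$ in this order. Give these visits the lengths $u_1,\dots,u_m$ and all other visits length zero. After cancelling $\chi$, we obtain
\[
 \langle\pi_o,\mathrm e^{u_1T_{j_1}}\cdots\mathrm e^{u_mT_{j_m}}v_o\rangle=
 \langle\pi_o,\mathrm e^{u_mT_{j_m}}\cdots\mathrm e^{u_1T_{j_1}}v_o\rangle .
\]
It remains to compare the coefficients of $u_1\cdots u_m$ in the Taylor expansions at $0$. For $N=\infty$, these expansions exist to every order: smooth functions lie in the domain of each $T_j$ and are preserved by it, so the semigroups can be expanded one after the other, starting from the right.
\end{proof}

For a polynomial $P$ in non-commuting variables indexed by $S$, let $P^*$ be obtained by reversing every word. Call $A\in\fA$ \emph{even} if $A=P(T)$ for some $P$ with $P^*=P$, and \emph{odd} if $A=P(T)$ for some $P$ with $P^*=-P$. We will use the following rules.
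\begin{itemize}
\item Linear combinations of $1$ and the $T_i$ are even. So are polynomials in commuting even operators, as one sees by symmetrising each monomial.
\item The commutator of two even operators is odd, and so is that of two odd operators.
\item If $A$ is even and $A'$ is odd, then $AA'+A'A$ is odd.
\end{itemize}

\begin{proposition}\label{prop:parity}
An operator that is both even and odd belongs to $\fJ$.
\end{proposition}

\begin{proof}
If $W(T)=0$, then $W^*(T)\in\fJ$, because Lemma~\ref{lem:words} gives
$\varphi((UW^*U')(T))=\varphi((U'^*WU^*)(T))=0$ for all polynomials $U,U'$. Now let $A=P(T)=R(T)$ with $P^*=P$ and $R^*=-R$, and take $W=P-R$. Then $W^*(T)=2A$.
\end{proof}

\section{Proof of Theorem~\ref{thm} B}\label{sec:B}

We continue to assume that $I$ is reversible. By Lemma~\ref{lem:words}, only the two-class property remains to be shown.

\subsection{Finite populations}\label{sec:Bfin}
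Let $V=\lin(1,w)$. If $f\in V$, then $f$ satisfies a quadratic equation and so takes two values. If in addition $Qw\in V$, we have a two-class model. It thus suffices to prove that $\mu(f)=\mu(Qw)=0$ for every linear form $\mu$ on $\R^S$ that vanishes on $V$.

For a linear form $\lambda(g)=\sum_i\lambda_ig(i)$, let $D_\lambda$ act on $\cH$ by $[g]\mapsto\lambda(g)[1]$, summed over all factors. If $\lambda(w)=0$, then \eqref{rules} gives
\[
 \sum_i\lambda_iw_iT_i=2D_\lambda-M\lambda(1),
\]
so $D_\lambda$ is even. Fix $\lambda$ with
\[
 \lambda(w)=0,\qquad\lambda(1)=1,\qquad\lambda(Qw)\ge0 .
\]
This is clearly possible if $Qw\notin V$. If $Qw=a-bw$, comparison of the values at a maximum and at a minimum of $w$ gives $b\ge0$. Integration against $\nu$ then gives $\lambda(Qw)=a\ge0$.

Complete $1,w$ to a basis of $\R^S$ by vectors $g_l\in\ker\lambda$. In the corresponding variables, $D_\lambda=[1]\,\partial/\partial[1]$. The operators $D_\mu$ with $\mu|_V=0$ are the linear combinations of the $[1]\,\partial/\partial[g_l]$. Hence
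\[
 D_\mu=D_\lambda D_\mu-D_\mu D_\lambda
\]
is both even and odd. By Proposition~\ref{prop:parity},
\begin{equation}\label{kill}
 \langle\pi_o,D_\mu g\rangle=0\qquad\text{for all }g\in\fA v_o\text{ and all }\mu\text{ with }\mu|_V=0 .
\end{equation}

\begin{lemma}\label{lem:const}
The space $\fA v_o$ contains the constant function $e_0$.
\end{lemma}

\begin{proof}
Starting from $v_o\ne0$, apply operators $[1]\,\partial/\partial[g_l]$ for as long as one of them gives a non-zero result. This ends with a non-zero polynomial in $[1]$ and $[w]$ alone. Since $\fA v_o$ is invariant under $D_\lambda$, it contains, with each polynomial, its components of fixed degree in $[1]$. So it contains some $e_n$. If $n\ge1$, then by \eqref{Te} the component of $T_ie_n$ of degree $M-n+1$ in $[1]$ is $n(N-n+\lambda(Qw))e_{n-1}\ne0$. The claim follows by induction.
\end{proof}

By \eqref{Te}, we have $D_\mu T_ie_0=-M\mu(f)e_0$. So \eqref{kill} gives $\mu(f)=0$, and $f\in V$. As $f$ is not constant, $e_1$ is then a linear combination of $e_0$ and $T_ie_0$, and thus belongs to $\fA v_o$. Finally, $D_\mu T_ie_1=\mu(Qw)e_0$, and \eqref{kill} gives $\mu(Qw)=0$. This proves Part~B for $N<\infty$.\qed

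\subsection{The diffusion limit}\label{sec:Binf}
For $N=\infty$, the differences $T_i-T_j$ commute, so the relation used above is lost. We replace it by a longer one. Normalise $\s_o=0$ and allow complex scalars. Assume, for a contradiction, that the model is not a two-class model, that is,
\begin{equation}\label{contra}
 \s^2\notin\lin(1,\s)\qquad\text{or}\qquad Q\s\notin\lin(1,\s).
\end{equation}
The operators $p_j=\frac12(T_j-T_o)=\partial_j+\frac12\s_j$, $j\ne o$, commute and are even. Thus $\fA$ contains all differential operators with constant coefficients, and these are even. Let $\fK$ be the ideal of polynomials $r$ with $r(p)\in\fJ$. We regard its zero set $Z$ as a subset of $\{p\in\CC^S:p_o=0\}$.

\begin{lemma}\label{lem:Z}
We have $Z\subseteq\{\s/2,-\s/2\}$.
\end{lemma}

\begin{proof}
We compute in Laplace variables. For $p_o=0$, let $\varepsilon_p(x)=\exp\langle x,p-\s/2\rangle$. By \eqref{Tinf},
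\[
 T_o\varepsilon_p=\big(-\langle x,p\rangle^2+\tfrac14\langle x,\s\rangle^2+\langle x,Y\rangle\big)\varepsilon_p,
 \qquad Y=p^2-\tfrac14\s^2+Qp-\tfrac12Q\s-2p .
\]
Every differential operator $A$ in $x$ with polynomial coefficients corresponds to a unique such operator $\widehat A$ in $p$, via $A\varepsilon_p=\widehat A\varepsilon_p$. This correspondence reverses products, so it preserves two-sided ideals and the notions even and odd. The operator $p_j$ becomes multiplication by $p_j$. With $E=\sum_jp_j\partial_{p_j}$ and $F=\sum_j\s_j\partial_{p_j}$, and all sums taken over indices other than $o$,
\[
 \widehat T_o=-\sum_{j,k}p_jp_k\partial_{p_j}\partial_{p_k}+\tfrac14F^2+\sum_j(Y_j-Y_o)\partial_{p_j}+Y_o .
\]

Let $\lambda,\mu$ be linear forms with $\lambda(1)=\mu(1)=\mu(\s)=0$ and $\lambda(\s)=1$. Put $y=\mu(p)$ and $z=\lambda(p)$. The commutators
\begin{equation}\label{AB}
 A_y=[\widehat T_o,y]=-2yE+\mu(Y),\qquad A_z=[\widehat T_o,z]=-2zE+\tfrac12F+\lambda(Y)
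\end{equation}
are odd. Hence so is
\[
 c=[A_y,A_z]-(yA_z+A_zy)+(zA_y+A_yz).
\]
We have $Ey=y$, $Ez=z$, $Fy=0$, $Fz=1$ and $[E,F]=-F$. So the first-order part of $[A_y,A_z]$ is $yF$. Moreover,
\[
 (yA_z+A_zy)-(zA_y+A_yz)=yF+2y\lambda(Y)-2z\mu(Y).
\]
The derivatives therefore cancel, and $c$ is multiplication by the polynomial
\begin{equation}\label{c}
 c(p)=2z\,\mu(EY+Y)-2y\,\lambda(EY+Y)-\tfrac12\mu(FY).
\end{equation}
Thus $c$ is also even, and $c\in\fK$ by Proposition~\ref{prop:parity}. Now
\[
 EY+Y=3p^2+2Qp-4p-\tfrac14\s^2-\tfrac12Q\s,\qquad FY=2\s p+Q\s-2\s .
\]
So the cubic part of $c$ is
\begin{equation}\label{cubic}
 6\big(\lambda(p)\mu(p^2)-\mu(p)\lambda(p^2)\big),
\end{equation}
and on the line $\CC\s$ we have
\begin{equation}\label{line}
 c(z\s)=6z\big(z^2-\tfrac14\big)\mu(\s^2)+\big(z-\tfrac12\big)(4z+1)\,\mu(Q\s).
\end{equation}

Taking commutators with $A_y$ and $A_z$ shows that the vector fields $-2yE$ and $-2zE+\frac12F$ map $\fK$ into itself. Their complex local flows thus preserve $Z$: along a trajectory started in $Z$, every $r\in\fK$ is an analytic function of time with vanishing Taylor series.

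Suppose that $Z$ contains a point $p'\notin\CC\s$, and choose $\mu$ with $\mu(p')\ne0$. The two vector fields are tangent to the plane $\CC p'+\CC\s$ and are independent at $p'$. So $Z$ contains an open subset of this plane. It follows that \eqref{cubic} vanishes on the whole plane, for all admissible $\lambda$ and $\mu$. The products $\lambda\wedge\mu$ span all alternating forms on $\{p_o=0\}$. Hence $p$ and $p^2$ are linearly dependent for every $p$ in the plane, which means that $p$ is a multiple of a vector of zeros and ones. This is impossible, since finitely many lines do not cover a plane.

Thus $Z\subseteq\CC\s$. By \eqref{contra}, the polynomial \eqref{line} is non-zero for some $\mu$, so $Z$ is finite. Its points must then be zeros of the second vector field, which equals $(\frac12-2z^2)\partial_z$ on $\CC\s$.
\end{proof}

For $n\ge1$, let $\cE_n$ be the space of functions $P+\widetilde P\mathrm e^{-\bs}$, where $P$ and $\widetilde P$ are polynomials of degree less than $n$.

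\begin{lemma}\label{lem:fd}
For some $n$, the space $\cE_n$ has a non-zero subspace that is invariant under $\fA$.
\end{lemma}

\begin{proof}
For entire functions $g$, define
\[
 \Pi g(x)=\int g(x+x')\,\pi_o(\dd x'),\qquad \Pi_jg(x)=\int x'_j\,g(x+x')\,\pi_o(\dd x').
\]
These operators commute with each other and with derivatives. If $g\in\fA v_o$ and $r\in\fK$, then all derivatives of $r(p)\Pi g$ vanish at $0$, by the definition of $\fJ$. So $r(p)\Pi g=0$.

Let $\mathfrak m_\pm$ be the ideals of polynomials that vanish at $\pm\s/2$. By Lemma~\ref{lem:Z} and Hilbert's Nullstellensatz, $\fK\supseteq\mathfrak m_+^n\mathfrak m_-^n$ for some $n$. Since $\mathfrak m_+^n+\mathfrak m_-^n$ contains $1$, the function $\Pi g$ is the sum of a function annihilated by $\mathfrak m_+^n$ and one annihilated by $\mathfrak m_-^n$. In other words,
\begin{equation}\label{PiA}
 \Pi(\fA v_o)\subseteq\cE_n .
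\end{equation}

On each $\cE_m$, the operator $\Pi$ is triangular with the positive diagonal entries $\langle\pi_o,1\rangle$ and $\langle\pi_o,\mathrm e^{-\bs}\rangle$, hence bijective. So $\cE=\bigcup_m\cE_m$ and $\cN=\bigcup_m\ker\Pi^m$ intersect only in $0$, and \eqref{PiA} gives $\fA v_o\subseteq\cE_n\oplus\cN$. Both $\cE$ and $\cN$ are invariant under $\partial_j$ and under multiplication by $x_j$. For $\cN$, the latter follows from
\[
 \Pi^{m+1}(x_jg)=x_j\Pi^{m+1}g+(m+1)\Pi_j\Pi^mg .
\]
The projection of $\fA v_o$ to $\cE_n$ along $\cN$ is therefore invariant under $\fA$. It is non-zero, because $\Pi v_o\in\cE_n$ and $\Pi v_o(0)=\varphi(1)>0$ imply $v_o\notin\cN$.
\end{proof}

We can now complete the proof. The subspace of Lemma~\ref{lem:fd} is finite-dimensional and contains a joint eigenfunction of the $\partial_j$. So it contains $1$ or $\mathrm e^{-\bs}$. Let $P$ be a polynomial of degree $m$. By \eqref{Tinf}, up to polynomials of degree at most $m$,
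\[
 T_oP\equiv-(m+1)\bs P,\qquad
 \mathrm e^{\bs}\,T_o(P\mathrm e^{-\bs})\equiv\big\langle x,(m+1)\s-Q\s\big\rangle P .
\]
The vector $(m+1)\s-Q\s$ is not constant, as it is larger at a maximum of $\s$ than at a minimum. So $T_o$ raises the degree in both cases, which contradicts finite dimensionality. Hence \eqref{contra} is false, and Part~B is proved.\qed

\subsection{Viability selection}\label{sec:via}
Suppose instead that an individual of type $j$ is replaced by the offspring of any given other individual at rate $w_j=1/f_j$. This is the model of \cite{LL}.

\begin{proposition}
Under viability selection, Theorem~\ref{thm} holds for $3\le N<\infty$, with $\kappa$ replaced by $f_+f_-\kappa$ in the definition of $\rho_n$.
\end{proposition}

\begin{proof}
The summand in \eqref{T} is now $2w_{\eta_b}g(\eta^{b\to i})-(w_i+w_{\eta_b})g(\eta)$. Lemma~\ref{lem:law} and Section~\ref{sec:words} are unchanged. The operator $T_i+Mw_i$ acts by $[g][h]\mapsto2[gh][w]$ and $[g]\mapsto[Qg-Mwg]+2g(i)[w]$, so that
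\[
 T_ie_n=(n+1)(M-n)e_{n+1}-(M-2n)w_ie_n+n\,[Qw-(N-n)w^2]\,[w]^{n-1}[1]^{M-n}.
\]
In a two-class model, this is tridiagonal with off-diagonal entries $(n+1)(M-n)$ and $n\big(\kappa+(N-n)/(f_+f_-)\big)$. Thus \eqref{db} holds with the modified $\rho$, and Part~A follows as before.

For Part~B, exchange the roles of $1$ and $w$ in Section~\ref{sec:Bfin}. So $D_\lambda$ acts by $[g]\mapsto\lambda(g)[w]$, and it is even if $\lambda(1)=0$, because then $\sum_i\lambda_iT_i=2D_\lambda-M\lambda(w)$. This gives \eqref{kill}. The proof of Lemma~\ref{lem:const} now shows that $e_M\in\fA v_o$, since $(n+1)(M-n)>0$ for $n<M$. For $\mu|_V=0$, we have
\[
 D_\mu T_ie_n=n\,\mu\big(Qw-(N-n)w^2\big)\,e_n .
\]
Taking $n=M$ in this and using \eqref{kill}, we get $Qw-w^2=a+bw$. If $a=0$, then $Qw/w=w+b$, which is incompatible with the signs of $Qw$ at a maximum and at a minimum of $w$. So $a\ne0$, and therefore $e_{M-1}\in\fA v_o$. Taking $n=M-1\ge1$ gives $Qw-2w^2\in V$. Hence both $w^2$ and $Qw$ lie in $V$.
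\end{proof}

\section{Applications}\label{sec:app}

\subsection{The killed and the pruned lookdown ASG}
Let $N=\infty$ and $S=\{0,1\}$, with $q_{01}=\vt\nu_1$ and $q_{10}=\vt\nu_0$. Let type $1$ have fitness $0$ and type $0$ have fitness $\s>0$. The stationary frequency $y$ of type $1$ has Wright's density, which is proportional to $y^{\vt\nu_1-1}(1-y)^{\vt\nu_0-1}\mathrm e^{-\s y}$. Its moments $\beta_n$ are the absorption probabilities of the killed ASG. Let $\alpha_n$, with $\alpha_0=1$, be the stationary tail probabilities of the pruned lookdown ASG. By \cite{LKBW} (see \cite{KHB} for the limit $N\to\infty$), the common ancestor has type $0$, given $y$, with probability $(1-y)\sum_{n\ge0}\alpha_ny^n$. This means that $v_0(y)=\sum_n\alpha_ny^n$.

On the other hand, \eqref{square} reads $v_0(y)=C^{-1}\int_0^1\mathrm e^{\s zy}(1-z)^\vt\psi_0(z)\,\dd z$. The substitution $u=z+(1-z)y$ in the integral that defines $\psi_0(z)$ gives
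\[
 (1-z)^\vt\psi_0(z)\ \propto\ \int_z^1(u-z)^{\vt\nu_1-1}(1-u)^{\vt\nu_0}\mathrm e^{-\s u}\,\dd u .
\]
Expanding $\mathrm e^{\s zy}$ in powers of $y$, integrating over $z$ first, and using $\alpha_0=1$, we obtain
\begin{equation}\label{ident}
 \alpha_n=\frac{\beta_{n+1}-\beta_{n+2}}{\beta_1-\beta_2}\,\frac{\s^n}{\prod_{j=1}^n(j+\vt\nu_1)},\qquad n\ge0 .
\end{equation}
This is the identity of \cite{T07} (for $n=1$) and of \cite{BCD,BCDW}. It is the Taylor expansion of the statement that time reversal maps the left null vector $\pi$ of $L$ to the right null vector $v$.

\begin{remark}
The measure $\mathrm e^{-z\bs}\pi$ is proportional to Wright's distribution with selection coefficient $(1-z)\s$. So \eqref{square} says that the ancestral type distribution is a mixture of the infinite-population expressions \eqref{det}, where $p$ runs through the present type distributions for all selection coefficients between $0$ and $\s$.\hfill$\diamondsuit$
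\end{remark}

\subsection{The molecular clock}
Let $K_t$ be the number of substitutions in $[0,t]$. Its \emph{index of dispersion} $\operatorname{Var}(K_t)/\E[K_t]$ equals $1$ for a Poisson clock.

\begin{corollary}
In a two-class model with reversible $Q$ and $2\le N\le\infty$, the index of dispersion is at least $1$ and is non-decreasing in $t$. For every $g\in\R^S$, the function $t\mapsto\operatorname{Cov}(g(I_0),g(I_t))$ is completely monotone.
\end{corollary}

\begin{proof}
Let $N<\infty$, and let $\xi$ be the chain of Proposition~\ref{prop:lift}. By the spectral theorem, the autocovariance of any function of $\xi$ is a non-negative combination of decaying exponentials. Let $r$ be the jump rate of the first coordinate, as a function of the state. By detailed balance, substitutions lead into a state with the same intensity with which they leave it. Therefore
\[
 \frac{\operatorname{Var}(K_t)}{\E[K_t]}=1+\frac{2}{\E[r(\xi_0)]}\int_0^t\Big(1-\frac ut\Big)\operatorname{Cov}\big(r(\xi_0),r(\xi_u)\big)\,\dd u,
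\]
and both claims follow. They pass to $N=\infty$ by Lemma~\ref{lem:limit}.
\end{proof}

\subsection{The direction of time in the house-of-cards model}
Let $N=\infty$ and $q_{ij}=\vt\nu_j$ for $i\ne j$, with arbitrary $\s$. When mutations are rare, half of the substitutions in this model are deleterious and half are beneficial \cite{G94,SH}. The next result gives the deviation from this rule for every $\vt>0$, to leading order in $s=\max\s-\min\s$. It is a quantitative counterpart, in the diffusion limit, of the circulation found in \cite{LL}.

\begin{proposition}\label{prop:current}
Let $\gamma=\vt^2/\big((\vt+1)^2(\vt+2)^2(\vt+3)(\vt+4)\big)$. For fixed $\vt$ and $\nu$, as $s\to0$,
\[
 \Phi_{ij}-\Phi_{ji}=\gamma\,\nu_i\nu_j\sum_k\nu_k(\s_j-\s_i)(\s_j-\s_k)(\s_k-\s_i)+O(s^4).
\]
Consequently, the rate of deleterious substitutions exceeds that of beneficial ones by
\[
 \gamma\sum_{\s_i<\s_k<\s_j}\nu_i\nu_j\nu_k(\s_j-\s_i)(\s_j-\s_k)(\s_k-\s_i)+O(s^4).
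\]
\end{proposition}

\begin{proof}
Normalise $\sum_j\nu_j\s_j=0$ and put $d=\vt+2$. Write $L=L_0+L_1$, where $L_0$ is the operator for $\s=0$. Let $b$ denote the fitness of the focal type, and set $m_k=\langle x,\s^k\rangle$, $\tau_k=\langle\nu,\s^k\rangle$ and $U_k=b^k-m_k$. From \eqref{Tinf},
\begin{align*}
 L_0U_k&=-dU_k,\\
 L_0(m_kU_l)&=2U_{k+l}-2m_lU_k-2d\,m_kU_l+\vt\tau_kU_l,\\
 L_0(m_1^2U_1)&=4m_1U_2+2m_2U_1-(3d+6)m_1^2U_1,
\end{align*}
and
\begin{align*}
 L_11&=U_1,& L_1U_2&=U_3-m_1U_2-m_2U_1,\\
 L_1U_1&=U_2-2m_1U_1,& L_1(m_1U_1)&=m_1U_2+m_2U_1-3m_1^2U_1 .
\end{align*}
Comparing coefficients, we find constants $c_1,\dots,c_7$, depending only on $\vt$, such that
\[
 \tilde v=1+\tfrac1dU_1+c_1U_2+c_2m_1U_1+c_3m_1U_2+c_4m_2U_1+c_5m_1^2U_1+c_6U_3+c_7\tau_2U_1
\]
satisfies $L\tilde v=O(s^4)$. They obey
\begin{equation}\label{coeff}
 c_2=-\frac1{d(d+1)},\quad c_1=\frac2d\Big(c_2+\frac1{2d}\Big),\quad c_5=-\frac{c_2}{d+2},\quad c_3-c_4=\frac{c_5}{d-1}.
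\end{equation}

We claim that $v=\tilde v+O(s^4)$. By Lemma~\ref{lem:limit}, $v$ differs from its cubic Taylor polynomial at $0$ by $O(s^4)$ in the $C^2$-norm. Let $u$ be the difference between this polynomial and $\tilde v$. Then $Lu=O(s^4)$. Also $\sum_ix_iu_i=O(s^4)$, because $\sum_ix_iv_i=\sum_ix_i\tilde v_i=1$. On leading terms of degree $n$, the operator $L_0$ acts as $Q-n(n+1+\vt)$. Hence $u\mapsto(L_0u,\sum_ix_iu_i)$ is injective on the finite-dimensional space of families of polynomials of degree at most three. It follows that $\|u\|\le\mathrm{const}\,(s\|u\|+s^4)$, which proves the claim.

Now let $R_{ij}=\langle\pi_i,v_j\rangle/\nu_i$, so that $\Phi_{ij}=\vt\nu_i\nu_jR_{ij}$ by \eqref{flux}. By Wright's formula, $\pi$ is the Dirichlet$(\vt\nu)$ law tilted by $\mathrm e^{m_1}$. Size-biasing this Dirichlet law by $x_i$ gives the law of $W\delta_i+(1-W)X$, where $W\sim\mathrm{Beta}(1,\vt)$ and $X\sim\mathrm{Dirichlet}(\vt\nu)$ are independent. Thus
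\[
 R_{ij}=\E\big[(\mathrm e^{m_1}v_j)(W\delta_i+(1-W)X)\big]\big/\,\E\big[\mathrm e^{m_1(X)}\big].
\]
Up to $O(s^4)$, this is a cubic polynomial in $a=\s_i$ and $b=\s_j$ whose coefficients do not depend on $i$ and $j$. Its terms of degree three are found by putting $m_k=Wa^k$ in $\mathrm e^{m_1}\tilde v$. The coefficient of $a^2b$ minus that of $ab^2$ is therefore
\[
 \E[W](c_4-c_3-c_1)+\E[W^2]\Big(c_5+c_2+\frac1{2d}\Big)=\frac{c_5\,(d-2)}{d(d-1)^2}=\frac\gamma\vt ,
\]
where we used \eqref{coeff}, $\E[W]=1/(d-1)$ and $\E[W^2]=2\E[W]/d$.

Put $\Delta_{ij}=R_{ij}-R_{ji}$. In the cyclic sum, all other monomials cancel, so
\[
 \Delta_{ij}+\Delta_{jk}+\Delta_{ki}=\frac\gamma\vt(\s_j-\s_i)(\s_j-\s_k)(\s_k-\s_i)+O(s^4).
\]
Since $I$ is stationary, $\sum_k\nu_k\Delta_{jk}=0$ for all $j$. Averaging over $k$ with weights $\nu_k$ gives the first assertion. For the second, sum $\Phi_{ji}-\Phi_{ij}$ over all pairs with $\s_i<\s_j$. Each triple of distinct fitnesses contributes twice with a positive sign and once with a negative sign.
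\end{proof}

\begin{remark}
The ancestral line thus tends to lose fitness in small steps and to regain it in large ones, although the type frequencies are reversible. There is also a consequence for multi-type versions of \eqref{square}. Any formula $v_j=\nu_j^{-1}\int\Gamma(\cdot,x')\,\pi_j(\dd x')$ with a bounded symmetric kernel $\Gamma$ would give $\Phi_{ij}=\Phi_{ji}$. So if $\s$ takes at least three values, no such formula exists for the fitness $\epsilon\s$ with small $\epsilon>0$.\hfill$\diamondsuit$
\end{remark}

\section{Appendix: The diffusion limit}

We mark the objects of the model with $f=1+\s/N$ by a superscript $N$, and regard symmetric functions of $\eta$ as functions of its empirical distribution. Recall that $s=\max\s-\min\s$.

\begin{lemma}\label{lem:limit}
As $N\to\infty$, the following hold.
\begin{enumerate}
\item The measures $\pi_i^N$ converge weakly to $\pi_i$, and the functions $v_i^N$ converge uniformly to functions $v_i$ with $\sum_ix_iv_i=1$ and $Lv=0$.
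\item On the simplex, all partial derivatives of $v_i$ of order $r$ are bounded by $(1+s)(2s)^r$. In particular, $v_i$ extends to an entire function.
\item On bounded time intervals, $I^N$ converges in total variation to a process with density \eqref{density}, and all moments of the number of jumps converge.
\end{enumerate}
\end{lemma}

\begin{proof}
Apart from its bounded potential, \eqref{Tinf} is a Wright--Fisher operator with polynomial drift that does not point out of the simplex. So its closure generates a strongly continuous semigroup, its domain contains $C^2$, and the polynomials form a core \cite[Thm.~8.2.8]{EK}. We have $T_i^Ng\to T_ig$ uniformly for polynomials $g$, and $\|\mathrm e^{tT_i^N}\|\le\mathrm e^{st}$. Hence the semigroups converge \cite[Thm.~1.6.1]{EK}. The same applies to $L^N$ and to the semigroup of the type frequencies.

We use the graphical construction behind the ASG \cite{KN}. Each ordered pair of individuals carries neutral arrows at rate $f_{\min}$ and selective arrows at rate $f_{\max}-f_{\min}$. A selective arrow has a uniform mark in $[0,1]$, and a parent of type $i$ uses it if the mark is below $(f_i-f_{\min})/(f_{\max}-f_{\min})$. Each line carries events `if the type is $i$, change it to $j$' at rate $q_{ij}$.

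Trace back the potential ancestors of the whole population at time $u$, following both lines at every selective arrow. As $u\to\infty$, the set of potential ancestors at time $t$ decreases to a set $\cA_t$. This set depends only on the arrows after time $t$ and contains the individual on the ancestral line. Given the graphical construction, the identity of this individual depends on the types at time $t$ only through those in $\cA_t$. Backwards in time, $|\cA_t|$ is a stationary birth-death chain with birth rate $n(N-n)s/N$ and death rate $n(n-1)f_{\min}$. So $\cA_t$ is a Bernoulli subset with parameter $\zeta=1-f_{\min}/f_{\max}\sim s/N$, conditioned to be non-empty.

Now $\mathrm e^{tL^N}1$ is $N$ times the probability that a uniformly chosen individual at time $t$ descends from the focal one. We may choose this individual uniformly from $\cA_t$. If $|\cA_u|=1$ for some $u\in[0,t]$, then its ancestor at time $0$ is on the ancestral line. Hence, by exchangeability,
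\[
 \|v^N-\mathrm e^{tL^N}1\|_\infty\le\E\big[\,|\cA_0|;\ |\cA_u|>1\text{ for all }u\in[0,t]\,\big].
\]
The right-hand side tends to $0$ as $t\to\infty$, uniformly in large $N$. Indeed, $\E[|\cA_0|^2]$ is bounded, and the chain is dominated by the recurrent chain with rates $sn$ and $n(n-1)/2$. So $v^N$ converges uniformly to a continuous function $v$, which satisfies $\mathrm e^{tL}v=v$ and $\sum_ix_iv_i=1$.

Similarly, consider the ASG of a sample of fixed size at time $t$. With probability tending to $1$ as $t\to\infty$, uniformly in large $N$, it passes during $[0,t]$ through a stretch with a single line on which the mutation events map all types to the same type. So sampling probabilities forget the initial state uniformly in $N$, and $\pi_i^N\to\pi_i$.

For (2), take the mixed difference of $v_i^N$ with respect to the types of $r$ non-focal individuals. A realisation contributes only if $\cA_0$ contains these individuals as well as the focal one. The difference is thus at most $2^rN\zeta^{r+1}/(1-(1-\zeta)^N)$ in absolute value. Multiply by $M^r$ and let $N\to\infty$. Then all difference quotients of $v_i$ of order $r$ are bounded by $(2s)^rs/(1-\mathrm e^{-s})\le(1+s)(2s)^r$. This proves (2). In particular, $v$ is in the domain of $L$, which completes (1).

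Finally, the densities \eqref{density} converge pointwise by (1) and the convergence of the semigroups. They are bounded by a constant times $\mathrm e^{st}(\max_{i\ne j}q_{ij})^k$, and the jump times range over a set of volume $t^k/k!$. Dominated convergence gives (3).
\end{proof}

\end{document}
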